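# Neutrino Mixing in the Seesaw Model at Finite Mass Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately the lepton mixing matrix (the MNS matrix) of the seesaw model is given by the unitary matrix that makes the neutrino Yukawa matrix triangular. We make no expansion in the ratios of light or of heavy masses, and we allow any number of flavors and arbitrary CP phases. Let $\kappa$ be the ratio of the largest to the smallest Yukawa eigenvalue, and let $\sin\beta=(\kappa^2-1)/(\kappa^2+1)$. For given light masses, MNS matrix and Yukawa eigenvalues, the largest possible error angle across the gap between $m_k$ and $m_{k+1}$ is exactly
$$\frac12\left[\arcsin\left(\frac{m_{k+1}+m_k}{m_{k+1}-m_k}\sin\beta\right)-\beta\right]$$
if $m_{k+1}/m_k>\kappa^2$, and $\pi/2$ otherwise. We also prove that, at fixed heavy masses and left-handed Yukawa structure, right-handed mixing matrices correspond one-to-one to MNS matrices if and only if successive heavy masses differ by more than the factor $\kappa^2$. In that region we derive the exact distribution of the MNS matrix for random right-handed mixing. It shows that, for moderate $\kappa$, large three-flavor mixing needs no fine tuning even when $V_{KM}=1$.

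## 1. Introduction

Oscillation experiments have established that the MNS matrix [1] contains two large angles. The seesaw mechanism [2] explains why the neutrino masses are small, and one would like to read these angles off from its parameters. With $n$ doublet and $n$ singlet neutrinos, the mass matrix is
$$M_\nu=\begin{pmatrix}0&D\\ D^T&M\end{pmatrix},\qquad D=y_\nu\frac{v}{\sqrt2}.\tag{1.1}$$

Hashida, Morozumi and Purwanto (HMP) [3] treated the limit of widely separated heavy masses. They found that the MNS matrix is then fixed by the unitary matrix that brings $y_\nu$ to triangular form. For two flavors they also showed that large mixing is easily obtained when the KM-like matrix $V_{KM}$ of the two lepton Yukawa matrices is trivial. However, the observed hierarchy is mild: $m_2/m_3\gtrsim0.17$ for masses labelled in increasing order [4]. One therefore needs to know what survives away from the limit.

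The same limit underlies sequential dominance [5]. King [6] showed that the Casas–Ibarra matrix $R$ [7] is then approximately a permutation. The corrections vanish when the Yukawa columns are orthogonal, a case called form dominance [8]. The most accurate general formulae known to us are those of Antusch, Boudjemaa and King [9], which include the corrections of order $m_2/m_3$ and $m_1/m_3$. They are truncated expansions with no bound on the remainder. Rigorous inequalities are available for the light masses [10] and for the separation of the light from the heavy sector [11].

Here we find the exact maximal error of the triangular approximation, and the exact point at which it can fail. We also replace the two-flavor argument for large mixing by an exact statement for any $n$. The main tool is a reflection argument. Its idea comes from the double-angle theorem of Davis and Kahan [12] and its relative versions for Hermitian matrices [13]. We adapt it to the complex orthogonal matrix $R$.

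Section 2 derives the error bounds. Section 3 treats the correspondence between right-handed mixing and the MNS matrix, and the probability of large mixing. Section 4 constructs the Majorana mass textures which show that the main bound and the thresholds are optimal. Section 5 contains our conclusions.

## 2. The MNS matrix and the triangular form

We work in the basis in which the charged lepton mass matrix and $M$ are diagonal, with $M_1\ge\dots\ge M_n>0$. We assume that $D$ is invertible and write $b=M^{-1}$. Up to an overall sign, the light mass matrix is
$$D\,b\,D^T=U\,m\,U^T,\qquad m={\rm diag}(m_1,\dots,m_n),\quad 0<m_1\le\dots\le m_n,\tag{2.1}$$
where $U$ is the MNS matrix. As in Ref. [3], this neglects relative corrections of order $v^2/M^2$. We return to them below.

The triangular decomposition is
$$D=Q\,T,\qquad \mu_i\equiv T_{ii}^2/M_i,\tag{2.2}$$
with $Q$ unitary and $T$ lower triangular with positive diagonal. In the notation of HMP, $Q=V_{KM}S'^*$ and $T=y_\triangle v/\sqrt2$. Their result is $U\simeq Q$ and $m_i\simeq\mu_i$.

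Let $d_1\le\dots\le d_n$ be the singular values of $D$ (the Dirac masses), and define
$$\kappa=\frac{d_n}{d_1},\qquad \sin\beta=\frac{\kappa^2-1}{\kappa^2+1},\qquad r_k=\frac{m_k}{m_{k+1}},\qquad \epsilon_k=\frac{M_{k+1}}{M_k},\tag{2.3}$$
with $0\le\beta<\pi/2$. We write $\|\cdot\|$ for the operator norm. The singular value inequality $\sigma_i(ABC)\le\|A\|\,\sigma_i(B)\,\|C\|$ [14], applied to Eq. (2.1) in both directions, gives
$$d_1^2\le m_iM_i\le d_n^2,\qquad \kappa^{-2}\le r_k/\epsilon_k\le\kappa^2 .\tag{2.4}$$

*The error angles.* Fix $k$ with $1\le k<n$. In block matrices, the label $-$ stands for the indices $1,\dots,k$ and the label $+$ for $k+1,\dots,n$. Let $E_+$ be the coordinate subspace of the $+$ indices. The angle between two subspaces of equal dimension will mean their largest principal angle. Its sine is the greatest distance from a unit vector in one subspace to the other. A subspace of the form $\{(Lx,x)\}$ makes the angle $\arctan\|L\|$ with $E_+$.

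Let $\delta_k$ be the angle between the spans of the last $n-k$ columns of $U$ and of $Q$. Equivalently,
$$\sin\delta_k=\|W_{-+}\|=\|W_{+-}\|,\qquad W=U^\dagger Q.\tag{2.5}$$
For three flavors, $\delta_1$ is the angle between the first columns of $U$ and $Q$, and $\delta_2$ is the angle between their third columns. These angles control every column. Indeed, splitting column $j$ of $W$ above and below the diagonal gives
$$1-|W_{jj}|^2\le\sin^2\delta_{j-1}+\sin^2\delta_j,\qquad \delta_0=\delta_n=0.\tag{2.6}$$

Put $X=U^\dagger D$. Equation (2.1) reads $XbX^T=m$, so that [7]
$$X=m^{1/2}R\,b^{-1/2},\qquad RR^T=R^TR=1.\tag{2.7}$$
Since $T$ is lower triangular, the last $n-k$ columns of $Q$ and of $D$ have the same span. Hence $\delta_k$ is the angle between $XE_+$ and $E_+$.

For $0<x<\kappa^{-2}$, define $\omega(x)\in[0,\pi/4)$ by
$$\sin2\omega(x)=\frac{\kappa-\kappa^{-1}}{x^{-1/2}-x^{1/2}}.\tag{2.8}$$
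We now assume $\kappa^2r_k<1$, and abbreviate $r=r_k$ and $\omega=\omega(r_k)$.

*The reflection.* Let $\Sigma={\rm diag}(-1_k,1_{n-k})$ and
$$P=R\Sigma R^T=P^T,\qquad G=X\Sigma X^{-1}=m^{1/2}P\,m^{-1/2}.\tag{2.9}$$
Then $G^2=1$ and $\|G\|\le\kappa$. It follows that $GG^\dagger=(G^\dagger G)^{-1}$, and that the eigenvalues of $G^\dagger G$ lie in $[\kappa^{-2},\kappa^2]$. Since
$$(G-G^\dagger)^\dagger(G-G^\dagger)=G^\dagger G+(G^\dagger G)^{-1}-2,$$
we have
$$\|G-G^\dagger\|\le\kappa-\kappa^{-1}.\tag{2.10}$$

Let $Y=G_{+-}=m_+^{1/2}P_{+-}m_-^{-1/2}$. Because $P$ is symmetric, the $+-$ block of $G-G^\dagger$ is $Y-m_+^{-1}Y^*m_-$. Its norm is at least $(1-r)\|Y\|$. Therefore
$$\|P_{-+}\|=\|P_{+-}\|\le\sqrt r\,\|Y\|\le\frac{\sqrt r\,(\kappa-\kappa^{-1})}{1-r}=\sin2\omega.\tag{2.11}$$

Let $\varphi$ be the angle between $RE_+$ and $E_+$. If $\varphi<\pi/2$, then $R_{++}$ is invertible and $\tan\varphi=\|K\|$, where $K=R_{-+}R_{++}^{-1}$. The $++$ block of $R^TR=1$ reads $R_{++}^T(1+K^TK)R_{++}=1$. Also, $P_{-+}=2R_{-+}R_{++}^T$. Thus
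$$R_{++}R_{++}^T=(1+K^TK)^{-1},\qquad 2K=P_{-+}(1+K^TK).\tag{2.12}$$
Taking norms gives $2\tan\varphi\le(1+\tan^2\varphi)\sin2\omega$, that is, $\sin2\varphi\le\sin2\omega$. We conclude that
$$\varphi\le\omega\qquad\text{or}\qquad\varphi\ge\pi/2-\omega.\tag{2.13}$$

*Exclusion of the second alternative.* Keep $m$ fixed and, in any fixed unit of mass, put $X_u=(XX^\dagger)^{u/2}$ for $0\le u\le1$. Write
$$B_u\equiv X_u^{-1}m\,(X_u^{-1})^T=V_ub_uV_u^T,$$
with $V_u$ unitary and $b_u$ diagonal, positive and in increasing order. The pair $(X_uV_u,b_u)$ is a seesaw model with light masses $m$ and Dirac mass ratio $\kappa^u\le\kappa$. Its angle $\varphi_u$ therefore obeys Eq. (2.13).

By Eq. (2.4), $(b_u)_k/(b_u)_{k+1}\le\kappa^2r<1$. Hence $V_uE_+$ is a spectral subspace of $B_uB_u^\dagger$ separated by a gap, and it depends continuously on $u$. So does $\varphi_u$, which is the angle between $m^{-1/2}X_uV_uE_+$ and $E_+$. We have $\varphi_0=0$, and the polar decomposition of $X$ gives $\varphi_1=\varphi$. The first alternative thus holds throughout:
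$$\|K\|\le\tan\omega.\tag{2.14}$$

*The bound.* The subspace $XE_+=m^{1/2}RE_+$ has the form $\{(Lx,x)\}$ with $L=m_-^{1/2}Km_+^{-1/2}$. Consequently,
$$\tan\delta_k\le\sqrt{r_k}\,\tan\omega(r_k)\equiv\tan\delta_k^{\max}.\tag{2.15}$$
Since $\tan\beta=(\kappa-\kappa^{-1})/2$, the right-hand side is the smaller root $t$ of $(1-r)t=(r+t^2)\tan\beta$. With $t=\tan\delta$, this equation becomes $(1-r)\sin(2\delta+\beta)=(1+r)\sin\beta$. Hence
$$\boxed{\ \delta_k^{\max}=\frac12\left[\arcsin\left(\frac{m_{k+1}+m_k}{m_{k+1}-m_k}\,\sin\beta\right)-\beta\right].\ }\tag{2.16}$$

*The bound in terms of heavy masses.* Equation (2.7) is symmetric under $(X,m,b,R)\to(X^{-1},b,m,R^T)$. Suppose that $\kappa^2\epsilon_k<1$, with no assumption on $r_k$. Then $X^{-1}E_+$ makes an angle $\delta'$ with $E_+$, where $\tan\delta'\le\sqrt{\epsilon_k}\tan\omega(\epsilon_k)$.

For a unit vector $x\in E_+$, the distance from $X^{-1}x$ to $E_+$ is at most $\|X^{-1}\|\sin\delta'$. The distance from $x$ to $XE_+$ is therefore at most $\kappa\sin\delta'$. This gives
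$$\sin\delta_k\le\kappa\sqrt{\epsilon_k}\,\tan\omega(\epsilon_k)=\frac{\kappa^2-1}{1+\cos2\omega(\epsilon_k)}\;\frac{M_{k+1}}{M_k-M_{k+1}}.\tag{2.17}$$

*Masses and Majorana phases.* The $++$ block of $WTb^{1/2}=m^{1/2}R$ is $W_{++}T_{++}b_+^{1/2}=m_+^{1/2}R_{++}$. Taking determinants and using Eq. (2.12), we obtain
$$Z_k\equiv\frac1{(\det W_{++})^2}\prod_{i>k}\frac{m_i}{\mu_i}=\frac1{(\det R_{++})^2}=\det(1+K^TK).$$
The rank of $K$ is at most $\min(k,n-k)$, so
$$|Z_k-1|\le(1+\tan^2\omega)^{\min(k,\,n-k)}-1 .\tag{2.18}$$
The determinant of $R_{++}$ is unchanged under $R\to R^T$. Equation (2.18) therefore also holds with $\omega=\omega(\epsilon_k)$ when $\kappa^2\epsilon_k<1$.

The full determinant gives $\prod m_i=\prod\mu_i$ and $(\det W)^2=1$. For three flavors, Eq. (2.18) then becomes
$$\left|\frac{m_3}{\mu_3W_{33}^2}-1\right|\le\tan^2\omega(r_2),\qquad\left|\frac{\mu_1}{m_1W_{11}^{*2}}-1\right|\le\tan^2\omega(r_1).\tag{2.19}$$
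When all $\epsilon_k\to0$ at fixed $\kappa$, Eqs. (2.6), (2.17) and (2.18) give $m_i/\mu_i\to1$ and $W_{jj}^2\to1$. This is the result of HMP, now uniform in all angles and phases.

*Higher orders.* The triangular decomposition can be repeated, as in the standard QR iteration. Put $Q^{(0)}=Q$ and $(DbD^T)\,Q^{(\ell)*}=Q^{(\ell+1)}T^{(\ell+1)}$. Each step replaces $L$ by $m_-L^*m_+^{-1}$. The error angle of $Q^{(\ell)}$ therefore obeys
$$\tan\delta_k^{(\ell)}\le r_k^{\,\ell}\,\tan\delta_k^{\max}.\tag{2.20}$$

*Hierarchical Yukawa couplings.* If $\kappa$ is large because the columns $D_j$ have very different lengths, a better bound is available. Label the heavy neutrinos in any order, and put
$$m^{(-)}=\sum_{j\le k}\frac{D_jD_j^T}{M_j},\qquad m^{(+)}=\sum_{j>k}\frac{D_jD_j^T}{M_j}.$$
Suppose that $m^{(+)}$ dominates, in the sense that its nonzero singular values are at least $\|m^{(-)}\|$. Let $\sin\beta_k$ be the maximum of $|x^\dagger y|$ over unit vectors $x\in{\rm span}(D_1,\dots,D_k)$ and $y\in{\rm span}(D_{k+1},\dots,D_n)$.

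Write $m^{(\pm)}=F_\pm\tilde b_\pm F_\pm^T$, where $F_\pm$ have orthonormal columns and $\tilde b_\pm$ are diagonal, positive and increasing. This is a non-unitary change of right-handed basis of the kind used in Ref. [6]. The model with $\tilde D=(F_-,F_+)$ and $\tilde b={\rm diag}(\tilde b_-,\tilde b_+)$ is correctly ordered, and it has the same $m$, $U$ and $\delta_k$. The extreme eigenvalues of $\tilde D^\dagger\tilde D$ are $1\pm\sin\beta_k$. Hence the bound (2.16) holds with $\beta$ replaced by $\beta_k$, provided that $\sin\beta_k<(1-r_k)/(1+r_k)$. Form dominance is the case $\beta_k=0$.

*Corrections in $v/M$.* Write the exact diagonalization of Eq. (1.1) as $M_\nu={\cal V}\,{\rm diag}(-m,\hat M)\,{\cal V}^T$. Let $(N,\Theta)$ be the upper blocks of the unitary matrix $\cal V$, let $A$ be its lower right block, and assume $\|\Theta\|<1$. The zero block of $M_\nu$ gives the known exact relations $NmN^T=\Theta\hat M\Theta^T$ and $\Theta\hat M=DA^*$ [15].

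Put $N=(1-\Theta\Theta^\dagger)^{1/2}U$. Then Eq. (2.1) holds exactly with $M$ replaced by $\hat M$ and $D$ replaced by $\hat D=(1-\Theta\Theta^\dagger)^{-1/2}DA^*$. Our bounds thus apply to the triangular form of $\hat D$ to all orders in $v/M$. Since $A^\dagger A=1-\Theta^\dagger\Theta$, the value of $\kappa$ increases by at most the factor $(1-\|\Theta\|^2)^{-1}$.

We collect the main result of this section. The models that attain the stated values are constructed in Section 4.

> **Result 1.** Fix the light masses, the MNS matrix and the Dirac masses, and leave $V_{KM}$ and the heavy masses free. The maximum of $\delta_k$ over all solutions of Eq. (2.1) equals the expression (2.16) if $m_{k+1}/m_k>\kappa^2$. Otherwise it equals $\pi/2$.

For $r_2=0.17$, the maximal error in the third column of the MNS matrix is $2.2^\circ$, $5.1^\circ$ and $10.4^\circ$ for $\kappa=1.2$, $1.5$ and $2$. It approaches $\arctan\sqrt{r_2}\simeq22^\circ$ as $\kappa\to r_2^{-1/2}\simeq2.4$, and there it jumps to $90^\circ$.

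## 3. Large mixing

Write $D=V_{KM}\,d\,V$, where $d$ is the diagonal matrix of Dirac masses and $V$ is the right-handed mixing matrix ($V_{R\nu}^\dagger$ in Ref. [3]). We fix $V_{KM}$, $d$ and $M_1>\dots>M_n$, and ask which MNS matrices occur, and how often, as $V$ varies. The case of HMP is $V_{KM}=1$. In this section we assume
$$\kappa^2\epsilon<1,\qquad\epsilon\equiv\max_k\epsilon_k,\tag{3.1}$$
and write $\omega=\omega(\epsilon)$.

By Eq. (2.4), the light masses are distinct for every $V$. Hence $U$ is determined up to the signs of its columns. This defines a smooth map $\Phi:V\mapsto U$ of the compact connected manifold $U(n)/\{\pm1\}^n$ into itself. We shall also use the maps $\Phi_u$ obtained by replacing $d$ with $d^u$, $0\le u\le1$. All of these models satisfy Eq. (3.1).

*The matrix $R$.* Fix a row $i$, and put $w_j=|R_{ij}|^2$ and $s_i=\sum_{j\ne i}w_j$. The Kantorovich inequality [14] states that
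$$(XX^\dagger)_{ii}\,[(XX^\dagger)^{-1}]_{ii}\le\tfrac14(\kappa+\kappa^{-1})^2 .$$
By Eq. (2.7), the left-hand side is
$$\sum_jw_jM_j\sum_l\frac{w_l}{M_l}=\Big(\sum_jw_j\Big)^2+\sum_{j<l}w_jw_l\left(\sqrt{\frac{M_j}{M_l}}-\sqrt{\frac{M_l}{M_j}}\right)^2 .$$
We have $\sum_jw_j\ge|\sum_jR_{ij}^2|=1$, and so $w_i\ge1-s_i$. Keeping only the pairs that contain $i$, we find $4s_i(1-s_i)\le\sin^22\omega$. Thus $s_i\le\sin^2\omega$ or $s_i\ge\cos^2\omega$. Along the family $d^u$, the quantity $s_i$ is continuous and vanishes at $u=0$. Therefore
$$\sum_{j\ne i}|R_{ij}|^2\le\sin^2\omega<\tfrac12 .\tag{3.2}$$

Define the real matrix
$$J_{ij}={\rm Re}\,(R_{ij}^2).\tag{3.3}$$
Its rows sum to one, so one eigenvalue equals 1. By Eq. (3.2) and Gershgorin's theorem, every eigenvalue lies within $2\sin^2\omega=1-\cos2\omega$ of 1. Hence
$$0<(\cos2\omega)^{n-1}\le|\det J|\le(2-\cos2\omega)^{n-1}.\tag{3.4}$$

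*The Jacobian of $\Phi$.* For a complex symmetric matrix $B=VbV^T$, the Lebesgue measure is [16]
$$dB\propto\prod_{i<j}(b_j^2-b_i^2)\prod_ib_i\,db_i\;dV,$$
where $dV$ is the normalized Haar measure. Therefore
$$\frac{dB}{|\det B|^{n+1}}\propto\Delta(b)\prod_id\ln b_i\;dV,\qquad\Delta(b)=\prod_{i<j}\left(\frac{b_j}{b_i}-\frac{b_i}{b_j}\right).\tag{3.5}$$
This measure is invariant under $B\to CBC^T$, because that linear map has real Jacobian $|\det C|^{2(n+1)}$. The seesaw formula is such a map, with $C=V_{KM}d$. Hence the Jacobian of $(V,\ln b)\mapsto(U,\ln m)$ has modulus $\Delta(b)/\Delta(m)$.

Next vary $m$ at fixed $U$. Since $V^\dagger\delta V$ is anti-Hermitian,
$$\delta b_j={\rm Re}\,(V^\dagger\,\delta B\,V^*)_{jj}={\rm Re}\sum_i(X^{-1})_{ji}^2\,\delta m_i=b_j\sum_iJ_{ij}\frac{\delta m_i}{m_i}.$$
Thus $J^T$ is the block $\partial\ln b/\partial\ln m$ of the inverse Jacobian matrix. A principal minor of a matrix equals the determinant times the complementary minor of the inverse. It follows that
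$$\left|\det\frac{\partial U}{\partial V}\right|_{b\ {\rm fixed}}=\frac{\Delta(b)}{\Delta(m)}\,|\det J| .\tag{3.6}$$

By Eq. (3.4), this never vanishes. Each $\Phi_u$ is therefore a local diffeomorphism of a compact connected manifold, and hence a covering. Its number of sheets is the integral of Eq. (3.6) over $V$, which is continuous in $u$. At $u=0$ we have $U=V_{KM}V$, with one sheet. Hence $\Phi$ is a diffeomorphism.

In Section 4 we show that, when Eq. (3.1) fails, there is a $V$ that does not determine $U$. Altogether we have the following.

> **Result 2.** Fix $V_{KM}$, the Dirac masses and distinct heavy masses. Up to column signs, right-handed mixing matrices and MNS matrices are in one-to-one correspondence if and only if $M_k/M_{k+1}>\kappa^2$ for all $k$. In that case every MNS matrix, including its phases, occurs exactly once. If $V$ is Haar distributed, the density of $U$ relative to the Haar measure is
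> $$p(U)=\frac1{\big|\det[{\rm Re}(R_{ij}^2)]\big|}\ \prod_{i<j}\frac{m_j/m_i-m_i/m_j}{M_i/M_j-M_j/M_i},\tag{3.7}$$
> where $m$ and $R$ belong to the unique model with MNS matrix $U$.

*Three flavors.* For $n=3$, the product in Eq. (3.7) equals
$$\left(\frac{m_3M_3}{m_1M_1}\right)^2\prod_{i<j}\frac{1-m_i^2/m_j^2}{1-M_j^2/M_i^2}.$$
Equations (2.4) and (3.4) then give, for every $U$ and every $V_{KM}$,
$$\frac{(1-\kappa^4\epsilon^2)^3}{\kappa^4\,(2-\cos2\omega)^2}\ \le\ p(U)\ \le\ \frac{\kappa^4}{(1-\epsilon^2)^3\cos^22\omega}.\tag{3.8}$$
This makes the absence of fine tuning quantitative. Up to these factors, any region of mixing angles and phases is as probable as it is for a completely random MNS matrix. For example, $\kappa=1.2$ and $\epsilon=1/6$ give $0.39<p<2.4$.

As $\epsilon\to0$, we have $J\to1$, $m_iM_i/T_{ii}^2\to1$ and $|W_{jj}|\to1$. Moreover, $T_{11}^2=(Q^\dagger DD^\dagger Q)_{11}$ and $T_{33}^{-2}=[Q^\dagger(DD^\dagger)^{-1}Q]_{33}$. For $V_{KM}=1$, with the Dirac masses labelled by flavor, the density therefore tends to
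$$p_0(U)=\Big(\sum_\alpha d_\alpha^2\,|U_{\alpha1}|^2\Big)^{-2}\Big(\sum_\alpha d_\alpha^{-2}\,|U_{\alpha3}|^2\Big)^{-2}.\tag{3.9}$$
This limiting function is the classical Poisson kernel of the flag manifold [17]. It takes both values $\kappa^{\pm4}$, so Eq. (3.8) is optimal in the limit.

In the same limit, with normal ordering, $\tan^2\theta_{23}=d_\mu^2|V_{\mu3}|^2/(d_\tau^2|V_{\tau3}|^2)$. For Haar distributed $V$, the ratio $|V_{\mu3}|^2/(|V_{\mu3}|^2+|V_{\tau3}|^2)$ is uniform on $[0,1]$. Hence ${\rm Prob}(\tan^2\theta_{23}\le z)=z/(z+d_\mu^2/d_\tau^2)$, and
$${\rm Prob}\,(\sin^22\theta_{23}\ge s)=\frac{\sqrt{1-s}}{1+\frac s4\left(d_\tau/d_\mu-d_\mu/d_\tau\right)^2}.\tag{3.10}$$
For the criterion $s=0.8$ used by HMP, this is $0.45$, $0.31$ and $0.02$ for $d_\tau/d_\mu=1$, $2$ and $10$.

## 4. Textures of the Majorana mass in the extreme cases

We now construct the models that complete the proofs of Results 1 and 2.

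*The maximal error.* Let $m$, $U$ and the Dirac masses be given, with $\kappa^2r_k<1$, and put $\omega=\omega(r_k)$. We take $D=UX$, with $X$ diagonal except for a $2\times2$ block on the indices $k,k+1$. Outside the block, the entries $X_{jj}$ are $d_2,\dots,d_{n-1}$ and the heavy masses are $X_{jj}^2/m_j$. Inside it, define
$$f=\begin{pmatrix}\sqrt{m_k}\cos\omega\\-\sqrt{m_{k+1}}\sin\omega\end{pmatrix},\qquad g=\begin{pmatrix}\sqrt{m_k}\sin\omega\\ \sqrt{m_{k+1}}\cos\omega\end{pmatrix},\qquad c^2=\frac{d_1^2+d_n^2}2.\tag{4.1}$$
The columns of the block are $cf/|f|$ and $cg/|g|$. Their heavy masses are $M_f=c^2/|f|^2$ and $M_g=c^2/|g|^2$, with $M_f>M_g$.

Since $ff^T+gg^T={\rm diag}(m_k,m_{k+1})$, Eq. (2.1) holds. Furthermore,
$$\frac{|f^Tg|}{\det(f,g)}=\frac{(1-r_k)\sin2\omega}{2\sqrt{r_k}}=\tan\beta .$$
The squared singular values of the block are therefore $c^2(1\mp\sin\beta)$. These equal $d_1^2$ and $d_n^2$, as required.

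It remains to check the order of the heavy masses. Apply Eq. (2.4) to each block separately. The mass $M_f$ and the masses with $j<k$ are at least $d_1^2/m_k$. The other heavy masses are at most $d_n^2/m_{k+1}$, which is smaller. After sorting, $XE_+$ is thus spanned by $g$ and the coordinate vectors with $j>k+1$. Hence $\tan\delta_k=\sqrt{r_k}\tan\omega$, and the value (2.16) is attained. The same model gives equality in Eq. (2.20) for every $\ell$.

The two columns of the block have equal length, so a $45^\circ$ right-handed rotation makes them orthogonal. In the basis in which the Dirac block is ${\rm diag}(d_1,d_n)$, the Majorana block is
$$\tilde M=\frac12\begin{pmatrix}M_f+M_g&M_g-M_f\\ M_g-M_f&M_f+M_g\end{pmatrix}.\tag{4.2}$$
This is the real form of the nearly democratic texture that HMP associated with maximal mixing.

*Failure beyond the threshold.* Let $\kappa^2r_k\ge1$. Take $X$ diagonal, with $X_{kk}=d_1$ and $X_{k+1,k+1}=d_n$, and with heavy masses $X_{jj}^2/m_j$. The heavy partner of $\nu_k$ is then no heavier than that of $\nu_{k+1}$. In case of a tie, we list the partner of $\nu_k$ later.

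After sorting, the last $n-k$ heavy states cannot include the partner of $\nu_{k+1}$ without that of $\nu_k$. Thus $XE_+$ is a coordinate subspace different from $E_+$, and $\delta_k=\pi/2$. This completes the proof of Result 1. Exchanging the roles of $m$ and $b$ shows that the condition $\kappa^2\epsilon_k<1$ for Eq. (2.17) cannot be relaxed either.

*Loss of the one-to-one correspondence.* Let the Dirac and heavy masses be given, with $\kappa^2\epsilon_k\ge1$ for some $k$. In the diagonal Yukawa basis, combine $d_1,d_n$ with $M_k,M_{k+1}$ in one block. Choose its inverse Majorana matrix to be
$$\tilde M^{-1}=O(\theta)\,{\rm diag}(-b_k,\,b_{k+1})\,O(\theta)^T,\tag{4.3}$$
where $O(\theta)$ is a real rotation. The minus sign corresponds to a factor $i$ in $V$.

The light block ${\rm diag}(d_1,d_n)\,\tilde M^{-1}\,{\rm diag}(d_1,d_n)$ is real and symmetric. Its trace is $d_n^2b_{k+1}-d_1^2b_k>0$ at $\theta=0$, and $d_1^2b_{k+1}-d_n^2b_k\le0$ at $\theta=\pi/2$. The trace therefore vanishes at some $\theta$, and there two light masses coincide. This two-flavor degeneracy was found in Ref. [10]. At that point $U$ can be multiplied by any real rotation of the degenerate pair, so $V$ does not determine $U$. This completes the proof of Result 2.

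## 5. Conclusions and discussion

The triangular description of the MNS matrix was known as a limit [3,5], together with its first corrections [9]. We have found its exact maximal error at finite hierarchy, Eq. (2.16), for any number of flavors. The description is controlled when the light mass ratio exceeds $\kappa^2$, and it can fail completely otherwise. The same argument bounds the errors in the light masses and Majorana phases. It also gives approximations of every order with a proved remainder.

The same factor $\kappa^2$, applied to the heavy masses, decides whether right-handed mixing and the MNS matrix determine each other. When they do, every MNS matrix can be obtained with $V_{KM}=1$, and its density is given by Eq. (3.7).

Several earlier results are related to this second statement. Smirnov [18] showed that the Majorana sector alone can enhance lepton mixing. The reconstruction of the heavy sector from the light mass matrix and $DD^\dagger$ is also known [19]. There the light masses are inputs and the heavy masses are outputs, whereas Result 2 prescribes the heavy masses. In anarchic ensembles [16,20], the left-handed basis is itself random, and the MNS matrix is Haar distributed by symmetry. Equation (3.7) applies when that basis and both input spectra are fixed.

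Our results have some limitations. They hold at tree level and do not include renormalization group running. The probability statements assume the Haar measure for $V$ and are not conditioned on the measured light masses. For a nearly degenerate light pair, as in inverted ordering, Eq. (2.16) applies to that gap only when $\beta$ or $\beta_k$ is small. Finally, Eq. (2.17) has the optimal range of validity, but we have not determined the exact maximum of $\delta_k$ at fixed heavy masses.
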